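\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\bR{{\mathbb R}}\def\bC{{\mathbb C}}\def\bE{{\mathbb E}}
\def\bP{{\mathbb P}}\def\bD{{\mathbb D}}
\def\sL{{\cal L}}\def\sH{{\cal H}}\def\sP{{\cal P}}
\def\sG{{\cal G}}\def\sC{{\cal C}}\def\sX{{\cal X}}
\def\SQ{\mathrm{SS}}\def\DC{\mathrm{DC}}\def\HT{\mathrm{HT}}\def\TA{\mathrm{TA}}
\def\size{\mathrm{size}}\def\ii{\mathrm{i}}\def\mm{\mathbf{m}}
\def\eps{\varepsilon}\def\vp{\varphi}\def\wt{\widetilde}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{\bf Operator growth estimates and scrambling times for quantum spin systems with square summable interactions}
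\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Heisenberg evolution of $N$ qubits under the Hamiltonians
$$
H(t)=\frac14\sum_{i,j}\sigma_i\cdot J_{ij}(t)\sigma_j+\frac12\sum_i b_i(t)\cdot\sigma_i ,
$$
where the fields $b_i$ are arbitrary and the couplings are deterministic, with $\sum_j\|J_{ij}\|^2\le1$ and $\|J_{ij}\|\le N^{-\kappa}$. For every $\kappa\in(0,1/2)$, we prove that the shortest possible scrambling time at infinite temperature is of order $\sqrt{\log N}$. Thus the logarithmic bound of the fast scrambling conjecture, which is known for independent random couplings with this normalization, fails for deterministic ones. Our lower bound also holds for $\kappa=1/2$, where only a constant lower bound was known. In that case it gives the exact order of the time needed to reach operator size $N^\gamma$ for small $\gamma$.
\end{abstract}

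{\small\tableofcontents}

\section{Introduction and main results}\label{S:1}

\subsection{Setting and some history}

Consider $N$ qubits, and let $\sigma_i=(\sigma_i^1,\sigma_i^2,\sigma_i^3)$ be the Pauli matrices at site $i$. Operators on $(\bC^2)^{\otimes N}$ carry the inner product $\<O,O'\>=2^{-N}\mathrm{Tr}(O^*O')$, with norm $\|\cdot\|_2$. Put $\sigma_i^0=1$. The \emph{Pauli strings} $\sigma^P=\prod_i\sigma_i^{P_i}$, $P\in\{0,1,2,3\}^N$, form an orthonormal basis. The \emph{support} of $P$ is $\{i:P_i\ne0\}$, and its cardinality $|P|$ is the \emph{weight} of $P$. The \emph{size} of a Hermitian operator $O$ is
\begin{equation}\label{e:size}
\size(O):=\sum_P|P|\,\<\sigma^P,O\>^2=\frac18\sum_{j=1}^N\sum_{a=1}^3\big\|[\sigma_j^a,O]\big\|_2^2 .
\end{equation}
The terms on the right are the out-of-time-order correlators at infinite temperature when $O$ is an evolved one-site operator. A uniformly chosen string has mean weight $3N/4$.

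We are concerned with two-body Hamiltonians
\begin{equation}\label{e:H}
H(t)=\frac14\sum_{i,j=1}^N\sigma_i\cdot J_{ij}(t)\sigma_j+\frac12\sum_{i=1}^N b_i(t)\cdot\sigma_i .
\end{equation}
Here $b_i(t)\in\bR^3$ and the real $3\times3$ matrices $J_{ij}(t)=J_{ji}(t)^{\mathsf T}$ are piecewise continuous in $t$. The terms with $i=j$ are scalars, but it will be convenient to allow them. Let $U$ solve $U'=-\ii HU$ with $U(0)=1$, and write $O(t)=U(t)^*OU(t)$.

The fast scrambling conjecture of Sekino and Susskind \cite{SeS} predicts that few-body interactions need a time of order at least $\log N$ to spread local information over the whole system. When $\sum_j\|J_{ij}\|$ is bounded, this follows from Lieb--Robinson estimates; see \cite{LSHOH,BGL}. The standard mean field models, however, have couplings of order $N^{-1/2}$, and only $\sum_j\|J_{ij}\|^2$ is bounded. This is the natural normalization at infinite temperature, since it keeps the variance of the field felt by one spin of order one. For \emph{independent centered random} couplings with this normalization, a lower bound of order $\sqrt{\log N}$ was obtained in \cite{CL1}. It was improved to $\log N$ in \cite{L} for the Sachdev--Ye--Kitaev model and in \cite{C} for random $k$-local systems. The logarithmic bound for these models has recently been extended to every temperature in \cite{MLD}.

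Much less is known for deterministic couplings. Yin and Lucas \cite{YL} proved that couplings bounded by $N^{-\alpha}$ need time at least $cN^{\alpha-1/2}$ to scramble, and that this cannot be improved by a power of $N$. See \cite{SM} for a version with slowly decaying power laws. At the square summable normalization $\alpha=1/2$ this bound is a constant, so it does not even show that the scrambling time diverges. Models with this normalization were argued in \cite{BBKGS} to scramble in logarithmic time. On the other hand, Qi, Scaffidi and Cao \cite{QSC} found that, for uniform couplings and $N\to\infty$, the size can grow like $e^{ct^2}$. Their numerics indicate that this growth stops early and that scrambling in those models takes a time polynomial in $N$. So it has remained open whether the logarithmic bound holds for deterministic square summable couplings, and what the correct bound is if it does not.

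In this paper we answer both questions for couplings that are polynomially small in $N$. The following special case of our results concerns the all-to-all model of \cite{YL}.

\begin{example}\label{E:YL}
Let $\alpha\in\bR$ and
$$
H(t)=N^{-\alpha}\sum_{i<j}\sum_{a,b=1}^3g_{ij}^{ab}(t)\sigma_i^a\sigma_j^b+\frac12\sum_ib_i(t)\cdot\sigma_i,\qquad |g_{ij}^{ab}(t)|\le1 .
$$
For every $\gamma\in(0,1)$ and large $N$, no one-site Pauli operator reaches size $N^\gamma$ before time $c(\gamma)N^{\alpha-1/2}\sqrt{\log N}$. For small $\gamma$, this order is attained by a time independent Hamiltonian.
\end{example}

The proof is given in Section \ref{S:7}.

\medskip

The main obstacle to a lower bound on the scrambling time is that the expansion in nested commutators is of no direct use. Its term of order $m$ can have norm of order $(ct)^m\sqrt{m!}$ as long as $m$ is small compared with $N$, and there is no averaging over the couplings to produce cancellations. Our proofs rest on four ingredients.

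\begin{itemize}
\item[(i)] The qubit dynamics is an exact compression of the dynamics of classical spins with Gaussian initial data. The discarded part is small on polynomials of moderate degree. Classical approximations of this kind are widely used in physics, see e.g.\ \cite{EF,MPF}, but we need an error bound at times that diverge with $N$.

\item[(ii)] Outside a set of initial data of polynomially small measure, the classical flow is analytic in time with radius $c/\sqrt{\log N}$. Only the first $O(\log N)$ Taylor coefficients are estimated directly. A stability argument gives all the others.

\item[(iii)] We convert analyticity in time into analyticity in the initial data, along the Gaussian circles used by Kane \cite{K} for polynomial threshold functions. Each time step loses a constant factor in the radius, and an interpolation as in the theory of separately analytic functions \cite{Si} restores it. That analyticity in time limits chaos is known from \cite{MSS,PCASA}. Those arguments need a time independent Hamiltonian and a strip of analyticity, and neither is available here.

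\item[(iv)] For the matching construction, we run the two-axis twisting Hamiltonian of \cite{KU} in many blocks at once. A rare block with a large total spin amplifies a perturbation at a high rate; this is the mechanism behind the growth found in \cite{QSC}. An operator that already meets many blocks finds such rare blocks with high probability. Reshuffling the blocks then turns a rare event into typical behavior.
\end{itemize}

\subsection{Operator sizes and scrambling times}

Below, $\|J_{ij}\|$ is the operator norm on $\bR^3$.

\begin{definition}\label{D:class}
(i) We say that the \emph{square summability condition} $\SQ$ holds if $\sum_j\|J_{ij}(t)\|^2\le1$ for all $i$ and $t$.

(ii) Let $\kappa\in[0,1/2]$. We say that the \emph{denseness condition} $\DC(\kappa)$ holds if $\|J_{ij}(t)\|\le N^{-\kappa}$ for all $i$, $j$ and $t$.

(iii) $\sH_N(\kappa)$ is the class of Hamiltonians \eqref{e:H} that satisfy $\SQ$ and $\DC(\kappa)$.
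\end{definition}

Condition $\DC(\kappa)$ is the notion of denseness used in \cite{Y}. The classes decrease as $\kappa$ increases, and $\DC(1/2)$ implies $\SQ$. Set
$$
s_H(t)=\max_{i}\max_{|v|=1}\size\big((v\cdot\sigma_i)(t)\big),\qquad
\bar s_H(t)=\frac1{3N}\sum_{i,a}\size\big(\sigma_i^a(t)\big)\le s_H(t).
$$

\begin{definition}
The \emph{minimal time to reach size $s$} is
$$
t_*(N,\kappa;s)=\inf\{t\ge0:\ s_H(t)\ge s\hbox{ for some }H\in\sH_N(\kappa)\}.
$$
\end{definition}

For $s=\delta N$, this is the scrambling time of \cite{YL}, minimized over the class.

\begin{theorem}\label{T:main}
Let $\kappa\in(0,1/2)$ and $\delta\in(0,3/4)$. There are an absolute constant $c>0$ and a constant $C=C(\kappa,\delta)$ such that, for all large $N$,
\begin{equation}\label{e:main}
c\,\kappa\sqrt{\log N}\le t_*(N,\kappa;\delta N)\le C\sqrt{\log N}.
\end{equation}
Moreover, $\bar s_H(t)\ge\delta N$ for some $H\in\sH_N(\kappa)$ and some $t\le C\sqrt{\log N}$. The first inequality in \eqref{e:main} holds also for $\kappa=1/2$.
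\end{theorem}

The lower bound comes from the next estimate.

\begin{theorem}\label{T:size}
There are absolute constants $C$ and $N_0$ such that, for all $N\ge N_0$, $\kappa\in[0,1/2]$ and $H\in\sH_N(\kappa)$,
$$
s_H(t)\le N^{1-2\kappa}(\log N)^{18}\exp\big(Ct\sqrt{\log N}\big)\quad\hbox{for all }t\ge0 .
$$
\end{theorem}

The rate $\sqrt{\log N}$ is optimal even in the smallest class.

\begin{theorem}\label{T:dense}
There is $\gamma_0>0$ such that, for every $\gamma\in(0,\gamma_0]$ and all large $N$,
$$
c\,\gamma\sqrt{\log N}\le t_*(N,1/2;N^\gamma)\le C\sqrt{\log N},
$$
with absolute constants $c,C>0$. The upper bound is attained by a time independent Hamiltonian.
\end{theorem}

\begin{remark}\label{R:scope}
(i) The Hamiltonians that attain the upper bound in \eqref{e:main} depend on time. Their interaction part has squared norm $\|\cdot\|_2^2$ of order $N$, but its operator norm is larger than $O(N)$. Theorem \ref{T:main} therefore says nothing against versions of the conjecture that assume an extensive spectrum or a thermal state. It shows that independence in \cite{C} cannot be dropped.

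(ii) Earlier violations of the logarithmic bound use a site with unusually large total coupling, as in the star graphs discussed in \cite{BGL}. Here all sites obey the same bound $\SQ$.

(iii) Two endpoints are not settled. For $\kappa=1/2$ and the threshold $\delta N$, we do not know whether the lower bound $\sqrt{\log N}$ can be raised to $\log N$. For $\kappa=0$, the upper bound in \eqref{e:main} holds by inclusion of the classes, but we have no matching lower bound.
\end{remark}

\subsection{Classical spin dynamics}

Let $\gamma_N$ be the standard Gaussian measure on $(\bR^3)^N$. To the couplings we associate the equation
\begin{equation}\label{e:ode}
x_i'=h_i\times x_i,\qquad h_i=h_i(t,x)=\sum_jJ_{ij}(t)x_j,\qquad 1\le i\le N,
\end{equation}
and we write $\Phi_{s,t}$ for its flow from time $s$ to time $t$. For $f\in L^2(\gamma_N)$, let $f^{[m]}$ be its component in the Hermite chaos of degree $m$.

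\begin{definition}
Let $D\ge1$. We say that the \emph{Hermite tail condition} $\HT(D)$ holds on $[0,T]$ if, for all $s\in[0,T]$, all sites $i$ and all unit vectors $v\in\bR^3$, the function $f=v\cdot(\Phi_{s,T})_i$ satisfies
$$
\sum_{m>D}\|f^{[m]}\|_2^2\le N^{-4}.
$$
\end{definition}

The \emph{symbol} $O^\sharp$ of an operator is defined by linearity from $(\sigma^P)^\sharp=\prod_ix_i^{P_i}$, where $x_i^0=1$. This map is an isometry onto the functions that are affine in each $x_i$, and it sends weight $m$ into the chaos of degree $m$. Let $\Pi$ be the orthogonal projection onto its range. Note that $\Pi$ commutes with $f\mapsto f^{[m]}$.

\begin{theorem}\label{T:cl}
There are absolute constants $c_0$, $C_0$ and $N_0$ such that the following holds for $N\ge N_0$ and $0<T\le c_0\sqrt{\log N}$, with
$$
D=C_0(\log N)^4\exp\big(C_0T\sqrt{\log N}\big).
$$
\begin{itemize}
\item[\rm(i)] $\SQ$ implies $\HT(D)$ on $[0,T]$.
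\item[\rm(ii)] Suppose that $H\in\sH_N(\kappa)$ and that all $b_i$ vanish. Let $O=v\cdot\sigma_i$ and $f=v\cdot(\Phi_{0,T})_i$ with $|v|=1$. Then, with $\Delta:=23\,TD^2N^{-\kappa}$,
$$
\|O(T)^\sharp-\Pi f\|_2\le\Delta\qquad\hbox{and}\qquad\|O(T)^\sharp-f\|_2^2\le2\Delta .
$$
\end{itemize}
\end{theorem}

The paper is arranged as follows. Section \ref{S:2} collects facts on the classical generator and a lemma from potential theory. Section \ref{S:3} proves Theorem \ref{T:cl}(i), which is the central step. Theorems \ref{T:cl}(ii) and \ref{T:size} are deduced in Section \ref{S:4}. Section \ref{S:5} studies a single block of qubits and ends with the proof of Theorem \ref{T:dense}. The blocks are combined in Section \ref{S:6} to prove Theorem \ref{T:main}, and examples are in Section \ref{S:7}.

\medskip

The letters $c$ and $C$ stand for positive constants that may vary between occurrences. They are absolute unless a dependence is stated, and $N$ is always assumed large. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\epsilon_{abc}$ for the alternating symbol, and $a\wedge b=\min\{a,b\}$.

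\section{Preliminaries}\label{S:2}

\subsection{Removal of the one-site fields}\label{S:2.1}

Let $W(t)$ be the evolution generated by the second sum in \eqref{e:H}. It is a product of one-site unitaries, so $W^*\sigma_iW=\mathsf R_i\sigma_i$ with rotations $\mathsf R_i(t)$. The evolution $\wt U=W^*U$ is generated by a Hamiltonian $\wt H$ without fields, with couplings $\mathsf R_i^{\mathsf T}J_{ij}\mathsf R_j$. These have the same norms as the $J_{ij}$. Since $U^*(v\cdot\sigma_i)U=\wt U^*(\mathsf R_i^{\mathsf T}v\cdot\sigma_i)\wt U$, we have $s_H=s_{\wt H}$. Accordingly, we take $b_i=0$ in Sections \ref{S:2}--\ref{S:5}.

\subsection{Properties of the classical generator}

Equation \eqref{e:ode} preserves each $|x_i|$. Its vector field is divergence free, because $J_{ii}$ is symmetric. Hence the flow is global and preserves $\gamma_N$. Write the vector field as $B_t(x,x)$, with $B_t$ symmetric and bilinear. Under $\SQ$ we have $|h_i(t,z)|\le|z|$, and so
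\begin{equation}\label{e:B}
|B_t(z,w)|\le|z||w|\quad\hbox{for all }z,w\in\bC^{3N}.
\end{equation}
With $\partial_i^a=\partial/\partial x_i^a$, the generator of the flow is
$$
\sL_t=\sum_{i,a}h_i^aR_i^a,\qquad R_i^a=\sum_{b,c}\epsilon_{abc}\,x_i^b\,\partial_i^c .
$$
Let $\sP_m$ be the space of polynomials of degree at most $m$. We use two standard facts in $L^2(\gamma_N)$; see e.g.\ \cite{J}. First, $x_i^a=\partial_i^a+(\partial_i^a)^*$. Second, $\|\nabla f\|_2^2\le m\|f\|_2^2$ on $\sP_m$. Together they show that multiplication by a linear form with coefficient vector of length at most one has norm at most $2\sqrt m$ on $\sP_{m-1}$.

\begin{lemma}\label{L:gen}
Under $\SQ$, $\sL_t$ maps $\sP_m$ into $\sP_{m+1}$, and $\|\sL_tf\|_2\le6m^{3/2}\|f\|_2$ for $f\in\sP_m$.
\end{lemma}

\begin{proof}
Let $m\ge1$ and $g\in\sP_{m+1}$. By antisymmetry, $R_i^a=\sum_{b,c}\epsilon_{abc}(\partial_i^b)^*\partial_i^c$. Also $\partial_i^bh_i^a=J_{ii}^{ab}$ is symmetric in $a,b$. Therefore
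$$
\<g,\sL_tf\>=\sum_i\sum_{a,b,c}\epsilon_{abc}\<\partial_i^bg,\,h_i^a\partial_i^cf\> .
$$
By $\SQ$, the coefficient vector of $h_i^a$ has length at most one. So the right side is bounded by
$$
2\sqrt m\sum_i\sum_{b\ne c}\|\partial_i^bg\|_2\|\partial_i^cf\|_2\le4\sqrt m\,\|\nabla g\|_2\|\nabla f\|_2\le4m\sqrt{m+1}\,\|g\|_2\|f\|_2 . \qedhere
$$
\end{proof}

\begin{lemma}\label{L:symbol}
{\rm(i)} For every operator $O$, $(\ii[H(t),O])^\sharp=\Pi\sL_tO^\sharp$.

{\rm(ii)} Assume $\DC(\kappa)$. If $g=\Pi g$ lies in the chaos of degree $m$, then $(1-\Pi)\sL_tg$ lies in the chaos of degree $m+1$, and
$$
\|(1-\Pi)\sL_tg\|_2\le16\,m^2N^{-\kappa}\|g\|_2 .
$$
\end{lemma}

\begin{proof}
(i) Put $X\circ Y=(XY+YX)/2$. The Pauli relations, together with $\Pi(x_j^bx_j^c)=\delta_{bc}$, give
$$
\big(\tfrac\ii2[\sigma_i^a,O]\big)^\sharp=R_i^aO^\sharp,\qquad(\sigma_j^b\circ O)^\sharp=\Pi(x_j^bO^\sharp).
$$
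For commuting $X,Y$ we have $[XY,O]=Y\circ[X,O]+X\circ[Y,O]$. Since $J_{ji}=J_{ij}^{\mathsf T}$,
$$
\ii[H,O]=\sum_{i\ne j}\sum_{a,b}J_{ij}^{ab}\,\sigma_j^b\circ\tfrac\ii2[\sigma_i^a,O].
$$
The symbol of this operator is $\Pi\sum_{i\ne j}\sL_{ij}O^\sharp$, where $\sL_{ij}=\sum_{a,b}J_{ij}^{ab}x_j^bR_i^a$. As a function of $x_i$, the remaining term $\sL_{ii}O^\sharp$ is a quadratic form. It has mean zero, because $\sL_{ii}$ generates a flow in $x_i$ that preserves the Gaussian measure. Thus $\Pi\sL_{ii}O^\sharp=0$.

(ii) Write $g=\sum_{|I|=m}g_I$, where $g_I$ collects the monomials with support $I$. If $i\notin I$, then $\sL_{ij}g_I=0$. If $i\in I$ and $j\notin I$, then $\sL_{ij}g_I$ is in the range of $\Pi$. If $i,j\in I$, then $(1-\Pi)\sL_{ij}g_I$ is of chaos degree two in $x_j$, is linear in each other $x_k$ with $k\in I$, and depends on no other variable. So these functions have chaos degree $m+1$, and they are orthogonal for different $I$. Finally, $\|x_j^bR_i^ag_I\|_2\le\sqrt3\|g_I\|_2$. Summing over $i,j\in I$ and $a,b$ gives the bound, as $9\sqrt3<16$.
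\end{proof}

\subsection{A two-constants lemma}

Let $\Sigma_\rho=\{\theta\in\bC:|\mathrm{Im}\,\theta|<\rho\}$. For a $2\pi$-periodic set $E\subset\bR$, $|E|$ denotes its measure in one period.

\begin{lemma}\label{L:two}
Let $\rho\in(0,1]$, $\eta\in(0,1/8]$, $K>0$ and $Q\ge1$. Suppose that $F:\Sigma_\rho\to\bC^n$ is holomorphic and $2\pi$-periodic, with $|F|\le KQ$. If $E=\{\theta\in\bR:|F(\theta)|>K\}$ satisfies $|E|\le\eta^2\rho$, then $|F|\le KQ^{2\eta}$ on $\Sigma_{\eta\rho}$.
\end{lemma}

\begin{proof}
The function $u=\log(|F|/K)$ is subharmonic. Let $\omega$ be the Poisson integral in the upper half plane of the indicator of the open set $E$. By the maximum principle on the cylinder,
$$
u(\theta)\le\big(\rho^{-1}\mathrm{Im}\,\theta+\omega(\theta)\big)\log Q\quad\hbox{for }0<\mathrm{Im}\,\theta<\rho .
$$
The periodic Poisson kernel at height $y\le1$ is at most $(2\pi)^{-1}\coth(y/2)\le1/y$. Hence $\omega\le\eta$ at height $\eta\rho$, and $u\le2\eta\log Q$ there. The same holds at height $-\eta\rho$. One more application of the maximum principle finishes the proof.
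\end{proof}

\section{Implications of $\SQ$}\label{S:3}

In this section we assume $\SQ$ and prove Theorem \ref{T:cl}(i). After a shift of time, it is enough to treat $s=0$ in the definition of $\HT(D)$. Fix
$$
A=N^{14},\quad K=3A,\quad k=\lceil10+6\log_2A\rceil,\quad L=\lceil1536\sqrt k\,T\rceil,\quad\tau=T/L,
$$
and put $t_\ell=\ell\tau$. Then
\begin{equation}\label{e:param}
\tau\sqrt k\le1/1536\qquad\hbox{and}\qquad L\le1+CT\sqrt{\log N}.
\end{equation}
We choose $c_0$ so small that $8^L\le\sqrt N$ whenever $T\le c_0\sqrt{\log N}$.

We let the speed of the flow vary from one time step to the next. For $0\le\ell\le L$, define the polydisc
$$
\bD_\ell=\{\mu=(\mu_{\ell+1},\dots,\mu_L)\in\bC^{L-\ell}:\ |\mu_j|\le2^{\ell+3-j}\}.
$$
We identify $\mu$ with the function equal to $\mu_j$ on $(t_{j-1},t_j]$. Let $w_\ell$ be the function equal to $2^{\ell+3-j}$ on that interval. Then $|\mu|\le w_\ell$ and $\int_{t_\ell}^Tw_\ell\le8\tau\le1$. Consider the equation
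\begin{equation}\label{e:control}
z'=\zeta\mu(t)B_t(z,z)\quad\hbox{on }[t_\ell,T],\qquad z(t_\ell)=x .
\end{equation}
For small $\zeta\in\bC$, its solution is a power series $\sum_m\zeta^mX_m(t)$. Set $X^\ell_m(\mu;x)=X_m(T)$. This is a polynomial in $(\mu,x)$, homogeneous of degree $m$ in $\mu$. When $\ell=L$, we have $X^L_0=x$ and $X^L_m=0$ for $m\ge1$.

\begin{definition}
Let $\sG_\ell$ be the set of $x\in\bR^{3N}$ such that $|X^\ell_m(\mu;x)|\le K$ for all $m\ge0$ and $\mu\in\bD_\ell$. We say that the \emph{time analyticity condition} $\TA$ holds if $\gamma_N(\sG_\ell^c)\le42N^{-12}$ for all $0\le\ell\le L$.
\end{definition}

\subsection{$\SQ\Longrightarrow\TA$}

Expand the Jacobian $\partial z(t)/\partial x$ of \eqref{e:control} as $\sum_m\zeta^mG_m(t)$, and its inverse as $\sum_m\zeta^mM_m(t)$. Put $\mathsf A_t(z)=2B_t(z,\cdot)$. Then $X_0=x$ and $G_0=M_0=I$. For $m\ge1$, the coefficients vanish at $t_\ell$ and satisfy
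\begin{equation}\label{e:rec}
X_m'=\mu\!\!\sum_{a+b=m-1}\!\!B_t(X_a,X_b),\quad
M_m'=-\mu\!\!\sum_{a+b=m-1}\!\!M_a\mathsf A_t(X_b),\quad
\sum_{a+b=m}G_aM_b=0 .
\end{equation}
By \eqref{e:B} and induction, $|X_m(t)|\le|x|^{m+1}(\int_{t_\ell}^t|\mu|)^m$. In particular,
\begin{equation}\label{e:crude}
|X^\ell_m(\mu;x)|\le|x|^{m+1}\quad\hbox{for all }x\in\bC^{3N}\hbox{ and }\mu\in\bD_\ell .
\end{equation}

\begin{lemma}\label{L:low}
For each $\ell$, the following holds for all $x$ outside a set of $\gamma_N$-measure at most $42N^{-12}$. For all $m\le k$, $\mu\in\bD_\ell$ and $t\in[t_\ell,T]$,
\begin{equation}\label{e:low}
\max\{|X_m(t)|,\ \|G_m(t)\|,\ \|M_m(t)\|\}\le A\,4^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
We index the $3N$ coordinates by $\alpha,\beta$. For a smooth function $F$ and a smooth vector field $Y$, solutions of \eqref{e:control} satisfy
$$
\frac d{dt}F(z)=\zeta\mu\,(\sL_tF)(z),\qquad
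\frac d{dt}\Big[\Big(\frac{\partial z}{\partial x}\Big)^{-1}Y(z)\Big]=\zeta\mu\Big(\frac{\partial z}{\partial x}\Big)^{-1}[\sL_t,Y](z),
$$
where the bracket is that of vector fields. Iterating these identities, we see that each entry of $X_m(t)$, $G_m(t)$ and $M_m(t)$ has the form
$$
\int_{t_\ell<s_1<\dots<s_m<t}\mu(s_1)\cdots\mu(s_m)\,W_{s_1,\dots,s_m}(x)\,ds .
$$
In the three cases, $W$ is respectively
$$
\sL_{s_1}\cdots\sL_{s_m}x_\alpha,\qquad\partial_\beta\sL_{s_1}\cdots\sL_{s_m}x_\alpha,\qquad
[\sL_{s_1},[\cdots[\sL_{s_m},\partial_\beta]\cdots]]\,x_\alpha .
$$
Thus $W$ is a signed sum of at most $2^m$ words applied to $x_\alpha$, each consisting of $m$ generators and at most one derivative. By Lemma \ref{L:gen},
$$
\|W\|_2\le2^m6^m(m!)^{3/2}\sqrt{m+1}\le24^m(m!)^{3/2}.
$$
Define
$$
Z(x)=\sum_{m=0}^k4^m\sum_{\rm entries}\ \int_{t_\ell<s_1<\dots<s_m<T}w_\ell(s_1)\cdots w_\ell(s_m)\,|W_{s_1,\dots,s_m}(x)|\,ds .
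$$
There are at most $21N^2$ entries for each $m$. So, by \eqref{e:param},
$$
\bE Z\le21N^2\sum_{m=0}^k(768\tau)^m\sqrt{m!}\le21N^2\sum_{m=0}^k\big(768\tau\sqrt k\big)^m\le42N^2 .
$$
On $\{Z\le A\}$ the bound \eqref{e:low} holds. Markov's inequality completes the proof.
\end{proof}

\begin{proposition}\label{P:TA}
$\SQ$ implies $\TA$.
\end{proposition}

\begin{proof}
It suffices to show that \eqref{e:low} implies $x\in\sG_\ell$. Fix $\mu\in\bD_\ell$, and set
$$
y=\sum_{m\le k}X_m,\qquad G=\sum_{m\le k}G_m,\qquad M=\sum_{m\le k}M_m .
$$
All three have norm at most $2A$. Put $\eps=A^22^{-k}\le2^{-10}A^{-4}$, and note that $A^2\sum_{m\ge k}(m+1)4^{-m}\le\eps$. By \eqref{e:B}, \eqref{e:rec} and \eqref{e:low},
$$
y'=\mu\big(B_t(y,y)-r\big),\qquad M'=-\mu\big(M\mathsf A_t(y)-r_1\big),\qquad\|GM-I\|\le\eps,
$$
with $|r|\le\eps$ and $\|r_1\|\le2\eps$.

Let $z$ solve \eqref{e:control} with $\zeta=1$, and put $w=z-y$. Then $w(t_\ell)=0$ and $w'=\mu(\mathsf A_t(y)w+B_t(w,w)+r)$. Consequently,
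$$
(Mw)'=\mu\big(r_1w+MB_t(w,w)+Mr\big).
$$
Moreover $|w|\le2A|Mw|+\eps|w|$, so $|w|\le4A|Mw|$. Let $\omega=1/(32A^2)$. As long as $|w|\le\omega$, the bound $\int|\mu|\le1$ gives
$$
|w|\le4A\big(2\eps\omega+2A\omega^2+2A\eps\big)\le3\omega/4 .
$$
By continuity, $z$ exists on $[t_\ell,T]$ and $|z(T)|\le2A+1\le K$.

Apply this with $\zeta\mu$ in place of $\mu$, for $|\zeta|\le1$. The endpoint of \eqref{e:control} is then holomorphic in $\zeta$ and bounded by $K$ on the unit disc. Cauchy's estimate gives $|X^\ell_m(\mu;x)|\le K$ for every $m\ge0$.
\end{proof}

\subsection{$\SQ+\TA\Longrightarrow\HT(D)$}

For $x,y\in\bR^{3N}$ and $\theta\in\bR$, put
$$
x_\theta=x\cos\theta+y\sin\theta,\qquad z_\ell(\theta)=\Phi_{0,t_\ell}(x_\theta),\qquad
E=\{\theta:z_\ell(\theta)\notin\sG_\ell\hbox{ for some }\ell\le L\}.
$$
Call the pair $(x,y)$ \emph{regular} if $|E|\le1/N$ and $|x|+|y|\le N$. If $x$ and $y$ are independent with law $\gamma_N$, then each $z_\ell(\theta)$ has law $\gamma_N$. By $\TA$, $\bE|E|\le84\pi(L+1)N^{-12}$. Markov's inequality and the Gaussian tail of $|x|+|y|$ give
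\begin{equation}\label{e:reg}
\bP\big((x,y)\hbox{ is not regular}\big)\le N^{-10}.
\end{equation}
Let $\rho_0=1/(2\log_2(2N))$ and $\rho_\ell=8^{-\ell}\rho_0$. Since $8^L\le\sqrt N$, we have $1/N\le\rho_0^2$ and $1/N\le\rho_L/64$.

\begin{proposition}\label{P:strip}
Let $(x,y)$ be regular, and let $0\le\ell\le L$. For all $m\ge0$ and $\mu\in\bD_\ell$, the function $\theta\mapsto X_m^\ell(\mu;z_\ell(\theta))$ has a holomorphic extension to $\Sigma_{\rho_\ell}$ that is bounded by $2^{m+1}K$.
\end{proposition}

\begin{proof}
We use induction on $\ell$. All the functions in the statement are $2\pi$-periodic, and they are bounded by $K$ on $\bR\setminus E$.

(i) For $\ell=0$ the function is entire. On $\Sigma_1$ we have $|x_\theta|\le2N$, so by \eqref{e:crude} it is bounded there by $K(2N)^{m+1}$. Apply Lemma \ref{L:two} with $\rho=1$, $\eta=\rho_0$ and $Q=(2N)^{m+1}$. Since $Q^{2\eta}=2^{m+1}$, the assertion follows.

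(ii) Assume the assertion for some $\ell<L$. If $\nu\in\frac18\bD_{\ell+1}$, then $(1,\nu)\in\frac14\bD_\ell$. For $\theta\in\Sigma_{\rho_\ell}$, define
$$
F(\theta,\nu)=\sum_{m\ge0}X_m^\ell\big((1,\nu);z_\ell(\theta)\big),
$$
where each term means its holomorphic extension. The term of order $m$ is a polynomial in $\nu$. Its coefficients are holomorphic in $\theta$, being finite linear combinations of its values. By homogeneity, this term is bounded by $4^{-m}2^{m+1}K$. Hence the series converges uniformly, $F$ is holomorphic, and $|F|\le4K$.

We next identify $F$ when $\theta$ and $\nu$ are real. Consider \eqref{e:control} with $\mu=(1,\nu)$ and initial value $z_\ell(\theta)$. For every real $\zeta$ the solution exists up to time $T$, and its endpoint is real analytic in $\zeta\in\bR$. By the induction hypothesis, the Taylor series of the endpoint at $0$ converges for $|\zeta|<2$. So $F(\theta,\nu)$ is the endpoint for $\zeta=1$. That solution follows the original flow on $[t_\ell,t_{\ell+1}]$, and thus passes through $z_{\ell+1}(\theta)$. From there it moves with speed $\nu$. A power series in $\nu$ is determined by its values at real points. Therefore, for real $\theta$, the homogeneous part of degree $m$ of $F(\theta,\cdot)$ is $X_m^{\ell+1}(\,\cdot\,;z_{\ell+1}(\theta))$.

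It follows that, for $\mu\in\bD_{\ell+1}$,
$$
X_m^{\ell+1}(\mu;z_{\ell+1}(\theta))=\frac1{2\pi\ii}\oint_{|\zeta|=1/8}F(\theta,\zeta\mu)\,\frac{d\zeta}{\zeta^{m+1}} .
$$
The right side is holomorphic on $\Sigma_{\rho_\ell}$ and bounded by $4\cdot8^mK$. Apply Lemma \ref{L:two} with $\rho=\rho_\ell$, $\eta=1/8$ and $Q=4\cdot8^m$. Since $Q^{1/4}\le2^{m+1}$, this proves the assertion for $\ell+1$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:cl}(i).}\quad
Let $f=v\cdot(\Phi_{0,T})_i$, which is a standard Gaussian variable under $\gamma_N$. Let $a_n=a_n(x,y)$, $n\in\mathbb Z$, be the Fourier coefficients of $\theta\mapsto f(x_\theta)$. Put $n_0=17\rho_L^{-1}\log N$.

If $(x,y)$ is regular, then Proposition \ref{P:strip} with $\ell=L$ and $m=0$ extends this function to $\Sigma_{\rho_L}$ with bound $2K$. Parseval's identity on horizontal lines gives
$$
\sum_{|n|>n_0}|a_n|^2\le8K^2e^{-2\rho_Ln_0}=72N^{-6}.
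$$
By \eqref{e:reg} and the Cauchy--Schwarz inequality, the pairs that are not regular contribute at most $\|f\|_4^2N^{-5}=\sqrt3N^{-5}$ to the mean of this sum. Hence $\bE\sum_{|n|>n_0}|a_n|^2\le2N^{-5}$.

On the other hand, Mehler's formula states that
$$
\bE[f(x_\theta)f(x_{\theta'})]=\sum_m\cos^m(\theta-\theta')\,\|f^{[m]}\|_2^2 .
$$
Thus $\bE|a_n|^2=\sum_m\bP(\chi_m=n)\|f^{[m]}\|_2^2$, where $\chi_m$ is a sum of $m$ independent random signs. By the Paley--Zygmund inequality, $\bP(\chi_m^2>m/2)\ge1/12$. We conclude that
$$
\sum_{m\ge2n_0^2}\|f^{[m]}\|_2^2\le24N^{-5}\le N^{-4}.
$$
Finally, $2n_0^2\le C(\log N)^464^L\le D$ by \eqref{e:param}, if $C_0$ is large enough. \qed

\section{Implications of $\HT(D)$ and $\DC(\kappa)$}\label{S:4}

\begin{proposition}\label{P:comp}
Assume $\DC(\kappa)$, and assume that $\HT(D)$ holds on $[0,T]$. With $O$ and $f$ as in Theorem \ref{T:cl}(ii),
$$
\|O(T)^\sharp-\Pi f\|_2\le23\,TD^2N^{-\kappa}.
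$$
\end{proposition}

\begin{proof}
Let $f_s=v\cdot(\Phi_{s,T})_i$, so that $f_0=f$ and $f_T=O^\sharp$. For a polynomial $g$, invariance of $\gamma_N$ gives $\<f_s,g\>=\<f_T,g\circ\Phi_{T,s}\>$. Hence $\frac d{ds}\<f_s,g\>=\<f_s,\sL_sg\>$.

Let $Y$ be a Hermitian operator with $\|Y\|_2=1$, and put $g_s=(U(s)YU(s)^*)^\sharp$. Then $\|g_s\|_2=1$, and $g_s'=-\Pi\sL_sg_s$ by Lemma \ref{L:symbol}(i). Therefore
$$
\<O(T)^\sharp-f,Y^\sharp\>=\<f_T,g_T\>-\<f_0,g_0\>=\int_0^T\<f_s,(1-\Pi)\sL_sg_s\>\,ds .
$$
The function $g_s$ has degree at most $N$. By Lemma \ref{L:symbol}(ii) and $\HT(D)$, the integrand is bounded by
$$
16N^{-\kappa}\sum_{m\le N}m^2\|f_s^{[m+1]}\|_2\|g_s^{[m]}\|_2\le16N^{-\kappa}(D^4+1)^{1/2}\le23D^2N^{-\kappa}.
$$
Take the supremum over $Y$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:cl}(ii).}\quad
The first bound follows from part (i) and Proposition \ref{P:comp}. Both $f$ and $g=O(T)^\sharp$ are unit vectors, and $\Pi g=g$. So $\|g-f\|_2^2=2\<g,g-\Pi f\>\le2\Delta$. \qed

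\medskip

\noindent{\bf Proof of Theorem \ref{T:size}.}\quad
By Section \ref{S:2.1}, we may assume that $b_i=0$. Let $0<T\le c_0\sqrt{\log N}$. Theorem \ref{T:cl} and the triangle inequality give
$$
\size(O(T))\le2\sum_{m\le N}m\|f^{[m]}\|_2^2+2N\Delta^2\le2(D+1)+CT^2D^4N^{1-2\kappa}.
$$
This is at most $C(\log N)^{17}N^{1-2\kappa}\exp(4C_0T\sqrt{\log N})$, which proves the assertion in this range. For $T>c_0\sqrt{\log N}$, it follows from $s_H\le N$ once the constant in the theorem is at least $1/c_0$. \qed

\section{Estimates for a single block}\label{S:5}

In this section the system consists of $S$ qubits. Let $e_1,e_2,e_3$ be the standard basis of $\bR^3$. We consider $V=e^{-\ii TH}$, where $H$ has no fields and $J_{ij}=S^{-1/2}\mathsf K$ for all $i,j$. We use two choices of $\mathsf K$:
$$
\mathsf K=e_1e_2^{\mathsf T}+e_2e_1^{\mathsf T}\quad\hbox{(the \emph{twisting block})},\qquad
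\mathsf K=e_3e_3^{\mathsf T}\quad\hbox{(the \emph{Ising block})}.
$$
In both cases $H\in\sH_S(1/2)$.

The numbers $p(P,Q)=\<\sigma^Q,V^*\sigma^PV\>^2$ are transition probabilities on strings. The antiunitary map that changes the sign of every $\sigma_j^a$ fixes $H$, and so it exchanges $V$ and $V^*$. Hence $p$ is unchanged if $V$ is replaced by $V^*$.

Given a random string $P$, draw $Q$ from $p(P,\cdot)$. We write $\xi$ for $|Q|$ when $P$ is uniform among the strings of weight one. For $\vp\in[0,1]$, we write $Y_\vp$ for $|Q|$ when the $P_j$ are independent and take each of the values $1,2,3$ with probability $\vp/3$.

\begin{lemma}\label{L:dual}
With $u=1-4\vp/3$, we have $\bE Y_\vp=\frac34S\,(1-\bE u^\xi)$. In particular, $\bE Y_\vp\ge\frac38S\,\bE[1\wedge\vp\xi]$.
\end{lemma}

\begin{proof}
By \eqref{e:size}, the conditional mean of $Y_\vp$ given $P$ is
$$
\size(V^*\sigma^PV)=\frac18\sum_{j,a}\big\|[V\sigma_j^aV^*,\sigma^P]\big\|_2^2 .
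$$
Each squared norm is four times the probability that $\sigma^Q$ anticommutes with $\sigma^P$, where $Q$ is drawn from the row of $p$ that belongs to $\sigma_j^a$. For fixed $Q$ and random $P$, anticommutation has probability $(1-u^{|Q|})/2$. This gives the identity. For the inequality, note that $\xi\ge1$. If $u\ge0$, then $1-u^\xi\ge1-e^{-\vp\xi}\ge\frac12(1\wedge\vp\xi)$. If $u<0$, then $|u|\le1/3$ and $1-u^\xi\ge2/3$.
\end{proof}

For the Ising block, $\sigma_j^3$ is conserved and
$$
V^*(\sigma_j^1+\ii\sigma_j^2)V=(\sigma_j^1+\ii\sigma_j^2)\prod_{k\ne j}\exp\big(\ii TS^{-1/2}\sigma_k^3\big).
$$
Thus, for this block,
\begin{equation}\label{e:ising}
\xi=\begin{cases}1&\hbox{with probability }1/3,\\ 1+\mathrm{Bin}\big(S-1,\sin^2(T/\sqrt S)\big)&\hbox{with probability }2/3 .\end{cases}
\end{equation}
For fixed $T$, the binomial law converges to the Poisson law of mean $T^2$ as $S\to\infty$.

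\subsection{Lower bound for the twisting block}

\begin{proposition}\label{P:twist}
There are $c_*,\eta_0\in(0,1)$ with the following property. For all large $S$ and all $\eta\in[S^{-c_*},\eta_0]$, there is a time $T(\eta)\le\sqrt{10\log(1/\eta)}$ at which the twisting block satisfies
$$
\bE[1\wedge\eta\xi]\ge\eta^{2/3}.
$$
\end{proposition}

\begin{proof}
We first prove the estimate for the classical flow, and then transfer it.

(i) Put $\mm=S^{-1/2}\sum_jx_j$, a standard Gaussian vector in $\bR^3$. All spins feel the same field $\mathsf K\mm(t)$. So $x_j(t)=\mathsf O_tx_j$ and $\mm(t)=\mathsf O_t\mm$, for a rotation $\mathsf O_t$ that depends only on $\mm$. Moreover,
\begin{equation}\label{e:top}
\mm_1'=\mm_1\mm_3,\qquad\mm_2'=-\mm_2\mm_3,\qquad\mm_3'=\mm_2^2-\mm_1^2 .
\end{equation}
Let $f_a$ be the $a$th component of $x_1(t)$, and define
$$
q(t)=\frac13\sum_{a=1}^3\sum_{k\ge0}(1\wedge\eta k)\,\|f_a^{[k]}\|_2^2 .
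$$
Let $y$ be an independent copy of $x$, and put $\wt x=(1-\eta)x+\sqrt{2\eta-\eta^2}\,y$. A tilde will mark quantities computed from $\wt x$. Mehler's formula and $1-(1-\eta)^k\le1\wedge\eta k$ give
$$
6q(t)\ge\bE|\mathsf O_tx_1-\wt{\mathsf O}_t\wt x_1|^2 .
$$
The vectors $w=x_1-S^{-1/2}\mm$ and $\wt w$ are centered, and jointly independent of $(\mm,\wt\mm)$. Hence, for $S\ge4$ and $\eta\le1/4$,
\begin{equation}\label{e:qO}
6q(t)\ge\bE|\mathsf O_tw-\wt{\mathsf O}_t\wt w|^2=\Big(1-\frac1S\Big)\bE\big[6-2(1-\eta)\mathrm{Tr}(\mathsf O_t^{\mathsf T}\wt{\mathsf O}_t)\big]\ge\frac12\,\bE\|\mathsf O_t-\wt{\mathsf O}_t\|^2 .
\end{equation}
In the last step we used that $6-2\,\mathrm{Tr}(\mathsf O_t^{\mathsf T}\wt{\mathsf O}_t)$ is the squared Hilbert--Schmidt distance.

(ii) Put $\lambda=\log(1/\eta)$, $R=\sqrt{\lambda/10}$ and $T_0=\lambda/R=\sqrt{10\lambda}$. With $g=S^{-1/2}\sum_jy_j$, let $\Omega$ be the event
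$$
\mm_1\in[\sqrt\eta,2\sqrt\eta],\quad\mm_3\in[R+1,R+2],\quad g_1\in[-4,-3],\quad|\mm_2|,|g_2|,|g_3|\le1 .
$$
If $\eta_0$ is small, then $\bP(\Omega)\ge c\sqrt\eta\,e^{-(R+2)^2/2}\ge\eta^{0.56}$. Also, on $\Omega$,
$$
\wt\mm_1<0<\mm_1,\qquad|\mm-\wt\mm|\le7\sqrt\eta,\qquad|\wt\mm|\le R+5 .
$$
By \eqref{e:top}, $\mm_1(t)$ and $\wt\mm_1(t)$ keep their signs. Therefore
$$
(R+5)\|\mathsf O_t-\wt{\mathsf O}_t\|\ge|\mm(t)-\wt\mm(t)|-|\mm-\wt\mm|\ge\mm_1(t)-7\sqrt\eta .
$$
We claim that $\int_0^{T_0}\mm_1(t)^2\,dt\ge1$ on $\Omega$. Otherwise \eqref{e:top} gives $\mm_3(t)\ge R$, and then $\mm_1(t)\ge\sqrt\eta\,e^{Rt}$, on $[0,T_0]$. The integral would then be at least $\eta(\eta^{-2}-1)/(2R)>1$, a contradiction.

Using \eqref{e:qO} and $(a-b)_+^2\ge a^2/2-b^2$, we obtain for small $\eta_0$
$$
\frac1{T_0}\int_0^{T_0}q(t)\,dt\ge\frac{\eta^{0.56}}{12(R+5)^2}\Big(\frac1{2T_0}-49\eta\Big)\ge2\eta^{2/3}.
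$$
Choose $T=T(\eta)\in(0,T_0]$ with $q(T)\ge2\eta^{2/3}$.

(iii) Since $\eta\ge S^{-c_*}$, we have $T\le\sqrt{10c_*\log S}$. Take $c_*\le1/10$ so small that Theorem \ref{T:cl}(ii) applies, with $N=S$ and $\kappa=1/2$, and gives $\Delta\le S^{-1/3}$. The quantity $\bE[1\wedge\eta\xi]$ is obtained from $q(T)$ by replacing $f_a$ with $\sigma_1^a(T)^\sharp$. Thus
$$
\big|\bE[1\wedge\eta\xi]-q(T)\big|\le2\sqrt{2\Delta}\le3S^{-1/6}\le\eta^{2/3}. \qedhere
$$
\end{proof}

\subsection{Second moment bound for the twisting block}

The next estimate prevents $\bE Y_\vp$ from being carried by very rare events.

\begin{proposition}\label{P:second}
For the twisting block with $S\ge8$, and for all $T\ge0$ and $\vp\in[0,1]$,
$$
\bE Y_\vp^2\le C(\log S)^2\exp\big(CT\sqrt{\log S}\big)\big(\vp S+(\vp S)^2\big).
$$
\end{proposition}

\begin{proof}
Fix a string $P$ of weight $s\ge1$, and put $E=\sigma^P$. It suffices to prove that
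\begin{equation}\label{e:second}
\sum_Q|Q|^2p(P,Q)\le Cs^2(\log S)^2\exp\big(CT\sqrt{\log S}\big).
\end{equation}

(i) \emph{Reduction to a double commutator.} For $a\in\{1,2,3\}$ and signs $\eps_j$, let $M=\frac12\sum_j\eps_j\sigma_j^a$. The maps $\mathrm{ad}_j=[\frac12\sigma_j^a,\cdot\,]$ are self-adjoint and commute. Also, $\mathrm{ad}_j^2$ is the projection onto the strings with $Q_j\notin\{0,a\}$. Let $n_a(Q)$ be the number of such $j$. Averaging over independent uniform signs gives
$$
\bE\big\|[M,[M,VEV^*]]\big\|_2^2\ge\sum_Qn_a(Q)^2p(P,Q).
$$
Since $\sum_an_a(Q)=2|Q|$, we have $\sum_an_a(Q)^2\ge|Q|^2$. So it is enough to bound the squared norm on the left for fixed $a$ and fixed signs. Write $M_T=V^*MV$ and $\Theta=M_T-EM_TE$. That norm equals the norm of
\begin{equation}\label{e:double}
[M_T,[M_T,E]]=\big([M_T,\Theta]+\Theta^2\big)E .
\end{equation}

(ii) \emph{An invariant subspace.} Divide the sites into at most eight classes $I$ according to the value of $(P_j,\eps_j)$. Put $\Lambda_I^b=\sum_{j\in I}\sigma_j^b$ and $\sC_I=\sum_b(\Lambda_I^b)^2$. The operators $\sC_I$ commute with every $\Lambda_{I'}^b$. Hence they commute with each other, with $H$ and with $E$.

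Under the normalized trace, $\Lambda_I^b$ is distributed as a sum of $|I|$ random signs. So the normalized Schatten $r$-norm of $\sC_I$ is at most $6r|I|$ for every integer $r\ge1$. Take $r=\lceil5\log S\rceil$ and $R^2=6er$. Let $\sX$ be the joint spectral subspace on which $\sC_I\le R^2|I|$ for all $I$. By Markov's inequality, $\sX^\perp$ has relative dimension at most $8e^{-r}\le S^{-4}$. On $\sX$ we have $\|\Lambda_I^b\|\le R\sqrt{|I|}$. In step (iii), all norms are operator norms on $\sX$.

(iii) \emph{Differential inequalities.} Let $z_1,\dots,z_6$ be the components of the two vectors $S^{-1/2}\sum_j\sigma_j$ and $S^{-1/2}\sum_j\eps_j\sigma_j$, and let $z_\alpha(t)$ be their Heisenberg evolutions. Both vectors rotate in the field given by $\mathsf K$ times the first one, with symmetrized products. So
$$
z_\alpha'=\sum_{\beta,\gamma}c_{\alpha\beta\gamma}z_\beta z_\gamma
$$
with absolute constants $c_{\alpha\beta\gamma}$. The operators $\wt z_\alpha=Ez_\alpha E$ solve the same system. Each $[z_\alpha,z_\beta]$ is either $0$ or $\pm2\ii S^{-1/2}$ times some $z_\gamma$. Since $\sX$ is invariant, at all times
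$$
\|z_\alpha\|,\|\wt z_\alpha\|\le3R,\qquad\|[z_\alpha,z_\beta]\|\le6R/\sqrt S .
$$
Put $\delta_\alpha=z_\alpha-\wt z_\alpha$ and $\Gamma_{\alpha\beta}=[z_\alpha,\delta_\beta]$. Let $d(t)$ and $g(t)$ be the largest norms of the $\delta_\alpha$ and of the $\Gamma_{\alpha\beta}$, respectively. At time $0$ these operators involve only the classes in the support of $P$. Therefore
$$
d(0)\le CR\sqrt{s/S},\qquad g(0)\le CR\sqrt s/S .
$$
We have $\delta_\alpha'=\sum c_{\alpha\beta\gamma}(\delta_\beta z_\gamma+\wt z_\beta\delta_\gamma)$. By the Leibniz rule and $[z_\alpha,\wt z_\beta]=[z_\alpha,z_\beta]-\Gamma_{\alpha\beta}$, the derivative of $\Gamma_{\alpha\beta}$ is a bounded sum of terms of two kinds. One kind is a product of some $\Gamma$ with one of $z$, $\wt z$, $\delta$. The other is a product of some $\delta$ with a commutator $[z,z]$. Hence
$$
d(t)\le d(0)+CR\int_0^td,\qquad g(t)\le g(0)+CR\int_0^t\big(g+S^{-1/2}d\big).
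$$
Gronwall's inequality yields $d(T)\le CR\sqrt{s/S}\,e^{CRT}$ and $g(T)\le CR\sqrt s\,S^{-1}e^{CRT}$.

(iv) For some $\alpha$ we have $M_T=\frac12\sqrt S\,z_\alpha(T)$ and $\Theta=\frac12\sqrt S\,\delta_\alpha(T)$. So on $\sX$ the operator \eqref{e:double} has norm at most $S(g(T)+d(T)^2)\le CR^2se^{CRT}$. On $\sX^\perp$ it has norm at most $4\|M\|^2=S^2$, and this part contributes at most $1$ to $\|\cdot\|_2^2$. Since $R^2\le C\log S$, \eqref{e:second} follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:dense}.}\quad
The lower bound is a consequence of Theorem \ref{T:size} with $\kappa=1/2$. For the upper bound, apply Proposition \ref{P:twist} with $S=N$ and $\eta=N^{-c_*}$. At time $T(\eta)\le\sqrt{10c_*\log N}$,
$$
\bar s_H=\bE\xi\ge\eta^{-1}\bE[1\wedge\eta\xi]\ge N^{c_*/3}.
$$
So we may take $\gamma_0=c_*/3$. \qed

\section{Two-sided estimates for the scrambling time}\label{S:6}

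Fix $\kappa\in(0,1/2)$, and set
$$
S=\lceil N^{2\kappa}\rceil,\qquad B=\lfloor N/S\rfloor,\qquad\beta=(1-2\kappa)/4 .
$$
Then $B\ge N^{3\beta}$ and $BS/N\to1$. In this section, constants may depend on $\kappa$.

\subsection{Reduction to a Markov chain}

Let $V$ be one of the unitaries of Section \ref{S:5}. A \emph{stage} is the random unitary $W=\mathsf C\,\wt V$. Here $\mathsf C$ is a product of independent uniform one-site Clifford unitaries. The factor $\wt V$ applies $V$ to each of $B$ disjoint blocks of $S$ sites, chosen uniformly at random and independently of $\mathsf C$.

The couplings that generate $\wt V$ satisfy $\SQ$ and $\DC(\kappa)$. The factor $\mathsf C$ is generated by one-site fields in an arbitrarily short time. So every realization of a product $U=W_1\cdots W_r$ of independent stages is generated by some $H\in\sH_N(\kappa)$. The time needed is at most one plus the sum of the times of the block unitaries.

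As usual for random circuits, the averaged Pauli weights follow a Markov chain; see \cite{HL}, and \cite{CL2} for a use of this fact with long range interactions. For one stage, define the transition $n\to n'$ as follows. Choose $P$ uniformly among the strings of weight $n$. Apply the kernel $p$ independently in each of $B$ fixed blocks, and leave the other sites unchanged. Let $n'$ be the weight of the result.

\begin{lemma}\label{L:chain}
Let $n_0=1,n_1,\dots,n_r$ be the chain whose transitions are those of $W_1,\dots,W_r$. Then $\bE\,\size(U^*\sigma_i^aU)=\bE n_r$ for all $i$ and $a$.
\end{lemma}

\begin{proof}
The law of $\mathsf C$ is invariant under multiplication by a Pauli string. So the cross terms vanish on average, and for every Hermitian $O$,
$$
\bE\<\sigma^Q,W^*OW\>^2=\sum_P\<\sigma^P,O\>^2\,\bE\<\sigma^Q,W^*\sigma^PW\>^2 .
$$
Conjugation by $\mathsf C$ makes the non-zero letters of $P$ independent and uniform. The random choice of blocks has the same effect on weights as a uniform choice of the support of $P$. Hence the mean distribution of weights evolves by the stated transition. Now iterate.
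\end{proof}

A non-trivial string in a block stays non-trivial. So $n'$ is at least the number of blocks that meet the support of $P$, and $n'\ge1$ whenever $n\ge1$.

A uniform string of weight $n\ge1$ is a string with independent letters of density $\vp=n/N$, conditioned on having weight $n$. By Stirling's formula, the conditioning event has probability at least $1/(3\sqrt n)$. Thus, if $Y^{(1)},\dots,Y^{(B)}$ are independent copies of $Y_\vp$,
\begin{equation}\label{e:iid}
\bP(n'<t\mid n)\le3\sqrt n\ \bP\Big(\sum_{b\le B}Y^{(b)}<t\Big).
\end{equation}
We also use the following bound from \cite{M}, which is a consequence of $e^{-x}\le1-x+x^2/2$ for $x\ge0$. If $Z^{(b)}$ are independent copies of $Z\ge0$, then
\begin{equation}\label{e:maurer}
\bP\Big(\sum_{b\le B}Z^{(b)}<\tfrac12B\,\bE Z\Big)\le\exp\Big(-\frac{B(\bE Z)^2}{8\,\bE Z^2}\Big).
\end{equation}

\subsection{Growth in one stage}

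Choose $a\in(0,\beta/4]$ so small that $a\le2\kappa c_*$ and that, by Proposition \ref{P:second},
\begin{equation}\label{e:Y2}
\bE Y_\vp^2\le N^{\beta/2}\big(\vp S+(\vp S)^2\big)\quad\hbox{for all }T\le\sqrt{10a\log N}.
\end{equation}
For $\nu\in[1,N]$, define $\eta(\nu)=\max\{1/\nu,\ \nu/N,\ N^{-a}\}$.

\begin{proposition}\label{P:step}
There is $\eta_1\in(0,\eta_0]$ such that the following holds for large $N$. Suppose that $\eta=\eta(\nu)\le\eta_1$. Then the stage built from the twisting block at time $T(\eta)$ satisfies
$$
\bP\big(n'<\nu\eta^{-1/4}\mid n\big)\le1/\nu\quad\hbox{for all }n\ge\nu .
$$
\end{proposition}

\begin{proof}
Take $\eta_1\le11^{-12}$, and put $\vp=n/N$. Proposition \ref{P:twist} applies, because $\eta\ge N^{-a}\ge S^{-c_*}$. We consider two cases.

(i) Suppose that $n\le N^\beta$. Then $\vp S\le1/2$, and a block contains exactly one non-zero letter with probability at least $\vp S/2$. By Proposition \ref{P:twist}, the variable $Z=1\wedge\eta Y_\vp$ satisfies
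$$
B\,\bE Z\ge\tfrac12B\vp S\,\eta^{2/3}\ge\tfrac14n\eta^{2/3}\ge\tfrac14n^{1/3}.
$$
Also $\bE Z^2\le\bE Z$. By \eqref{e:maurer}, outside an event of probability $\exp(-n^{1/3}/32)$,
$$
\sum_bY^{(b)}\ge\eta^{-1}\sum_bZ^{(b)}\ge\tfrac18n\eta^{-1/3}\ge\nu\eta^{-1/4}.
$$
Since $n\ge\nu\ge1/\eta_1$, we have $3\sqrt n\exp(-n^{1/3}/32)\le1/n\le1/\nu$ when $\eta_1$ is small. Now apply \eqref{e:iid}.

(ii) Suppose that $n>N^\beta$. We have $1\wedge\vp\xi\ge(1\wedge\vp/\eta)(1\wedge\eta\xi)$. So Lemma \ref{L:dual} and Proposition \ref{P:twist} give
$$
\bE Y_\vp\ge\tfrac38S\,(1\wedge\vp/\eta)\,\eta^{2/3}.
$$
Both $\vp$ and $\eta$ are at least $\nu/N$, so $1\wedge\vp/\eta\ge\nu/(N\eta)$. Hence
$$
\tfrac12B\,\bE Y_\vp\ge\tfrac3{32}\nu\eta^{-1/3}\ge\nu\eta^{-1/4}.
$$
We also have $\bE Y_\vp\ge\frac38\vp S\eta^{2/3}$. Together with \eqref{e:Y2}, this gives
$$
\frac{B(\bE Y_\vp)^2}{8\,\bE Y_\vp^2}\ge cN^{-4a/3-\beta/2}\,\frac{B\vp S}{1+\vp S}\ge cN^{-4a/3-\beta/2}\,(n\wedge B)\ge cN^{\beta/6}.
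$$
By \eqref{e:iid} and \eqref{e:maurer}, the probability in question is at most $3\sqrt N\exp(-cN^{\beta/6})\le1/N$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T:main}.}\quad
Let $C$ be the constant of Theorem \ref{T:size}, and let $\kappa\in(0,1/2]$. For $t\le(\kappa/C)\sqrt{\log N}$, that theorem gives $s_H(t)\le N^{1-\kappa}(\log N)^{18}<\delta N$. This is the lower bound.

For the upper bound, let $\kappa<1/2$. Fix integers $r\ge1$ and $\nu_0\ge1/\eta_1$, both large and independent of $N$. We build the stages in three groups.

(i) \emph{From $1$ to $\nu_0$.} By \eqref{e:ising}, we can fix a time for the Ising block such that $\bP(\xi\ge\nu_0)\ge0.6$ for large $N$. Use $r$ stages with this block. With probability $1-o(1)$, any given set of at most $\nu_0$ sites is placed in distinct blocks. So if $1\le n<\nu_0$, then $n'\ge\nu_0$ with probability at least $1/2$. If $n\ge\nu_0$, then $n'\ge\nu_0$ with probability $1-o(1)$. After these stages, the chain is at least $\nu_0$ with probability at least $1-2^{-r}-o(1)$.

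(ii) \emph{From $\nu_0$ to $\eta_1N$.} Define $\nu_{j+1}=\nu_j\,\eta(\nu_j)^{-1/4}$, and stop as soon as $\nu_j>\eta_1N$. Before that, $\eta(\nu_j)\le\eta_1$ and $\nu_{j+1}\ge2\nu_j$. For each such $j$, use the stage of Proposition \ref{P:step} with $\nu=\nu_j$. The chain ends above $\eta_1N$, except with an additional probability at most $\sum_j1/\nu_j\le2/\nu_0$.

These stages take time at most $\sum_j\sqrt{10\log(1/\eta(\nu_j))}$. We split this sum into three parts.
\begin{itemize}
\item While $\eta(\nu_j)=1/\nu_j$, the number $\log(1/\eta(\nu_j))$ is multiplied by $5/4$ at each stage.
\item There are at most $1+4/a$ stages with $\eta(\nu_j)=N^{-a}$.
\item While $\eta(\nu_j)=\nu_j/N$, the number $\log(1/\eta(\nu_j))$ is multiplied by $3/4$ at each stage.
\end{itemize}
In all cases $\log(1/\eta(\nu_j))\le a\log N$. So the total time is at most $C\sqrt{\log N}$.

(iii) \emph{From $\eta_1N$ to $\delta N$.} Use $r$ more stages with the Ising block, at a fixed time $T$. Write $u(n)=1-4n/(3N)$. If $n\ge\eta_1N$, then $u=u(n)\in[-1/3,1-\eta_1]$. By \eqref{e:ising},
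$$
\bE u^\xi=\frac u3+\frac{2u}3\Big(1-(1-u)\sin^2(T/\sqrt S)\Big)^{S-1}.
$$
Choose $T$ so large that the last power lies in $[0,1/4]$ for all such $u$ and large $S$. Then $|\bE u^\xi|\le|u|/2$.

Hoeffding's inequality shows that $|\sum_bY^{(b)}-B\,\bE Y_\vp|\le B^{2/3}S$, except with probability $2\exp(-2B^{1/3})$. The conditioning used for \eqref{e:iid} multiplies this probability by at most $3\sqrt N$. Fewer than $S=o(N)$ sites lie outside the blocks. So, by Lemma \ref{L:dual}, with probability $1-o(1)$ and uniformly in $n\ge\eta_1N$,
$$
|u(n')|\le\tfrac12|u(n)|+o(1).
$$
In particular $n'\ge\eta_1N$ again. After $r$ stages, $|u|\le2^{-r}+o(1)$.

Combining the three groups with Lemma \ref{L:chain}, we find that the mean of $\bar s_H$ at the final time is at least
$$
\tfrac34N\,(1-2^{-r})\big(1-2^{-r}-2/\nu_0\big)-o(N).
$$
This exceeds $\delta N$ if $r$ and $\nu_0$ are large enough. Hence some realization of the stages gives a deterministic $H\in\sH_N(\kappa)$ with $\bar s_H\ge\delta N$. Groups (i) and (iii) take a bounded time, so the total time is at most $C(\kappa,\delta)\sqrt{\log N}$. \qed

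\section{Examples/Applications}\label{S:7}

\noindent{\bf Example \ref{E:YL} (continued).}\quad
The Hamiltonian has the form \eqref{e:H} with $J_{ii}=0$ and $J_{ij}=2N^{-\alpha}g_{ij}$ for $i<j$. So $\|J_{ij}\|\le6N^{-\alpha}$. After the change of time $t\mapsto6N^{1/2-\alpha}t$, it belongs to $\sH_N(1/2)$. Theorem \ref{T:size} then gives
$$
s_H(t)\le(\log N)^{18}\exp\big(CN^{1/2-\alpha}t\sqrt{\log N}\big),
$$
which proves the first assertion. For the second, take $b_i=0$ and $g_{ij}=e_1e_2^{\mathsf T}+e_2e_1^{\mathsf T}$. Up to a scalar and a change of time, this is the twisting block on all $N$ sites, and the proof of Theorem \ref{T:dense} applies.

\begin{example}[{\bf Slowly decaying power laws}]
Place the qubits on a box in $\mathbb Z^d$ with equal sides and $N$ sites. Let $0\le\alpha<d/2$, and suppose that $J_{ii}=0$ and
$$
\|J_{ij}(t)\|\le c\,N^{\alpha/d-1/2}\,|i-j|^{-\alpha}\quad\hbox{for }i\ne j .
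$$
Since $\sum_{j\ne i}|i-j|^{-2\alpha}\le C(d,\alpha)N^{1-2\alpha/d}$, condition $\SQ$ holds when $c=c(d,\alpha)\le1$ is small. Condition $\DC(\kappa)$ holds with $\kappa=1/2-\alpha/d$. By Theorem \ref{T:main}, every such system needs time at least $c(d,\alpha)\sqrt{\log N}$ to scramble, whatever the one-site fields are.
\end{example}

\begin{example}[{\bf Classical simulation of spin correlations}]
Let $H\in\sH_N(\kappa)$ have no fields, with $\kappa>0$. The functions $x_j^b$ lie in the range of $\Pi$. So Theorem \ref{T:cl}(ii) gives
$$
\sum_{j,b}\Big|\<\sigma_j^b,\sigma_i^a(t)\>-\int x_j^b\,(\Phi_{0,t}x)_i^a\,\gamma_N(dx)\Big|^2\le\Delta^2\le N^{-\kappa}
$$
for all $t\le c\,\kappa\sqrt{\log N}$ and large $N$. Thus classical spins with Gaussian initial data reproduce the two-point functions at infinite temperature, with a polynomially small error, up to a constant multiple of the minimal scrambling time when $\kappa<1/2$.
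\end{example}

\end{document}
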